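\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\title{Yule's ``Nonsense Correlation'' for Any Number\\ of Wiener Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ernst, Shepp and Wyner found the second moment of the empirical correlation of two independent Wiener processes, and Pillai recently found exact laws for two and three processes. We treat any number of processes. We give the density of the partial correlation of two processes given $m$ others, and the distribution function of the multiple correlation of one process on $k$ others. Both are integrals of elementary functions, and the number of integrations does not grow with $m$ or $k$. They are the limit laws of the $t$-statistic and of $R^2$ in a spurious multiple regression, and the same formulas give the exact laws for Gaussian random walks of finite length. For the correlation $R_{k,m}$ of one process on $k$ others given $m$ more, we prove that
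\[
\Prob(R_{k,m}>r)\sim C_{k,m}\,(1-r^2)^{-k/2}\,e^{-\pi/\sqrt{1-r^2}}\qquad (r\uparrow1)
\]
for all $k\ge1$ and $m\ge0$, and we identify $C_{k,m}$.
\end{abstract}

\section{Introduction}

Suppose that one trending time series is regressed on several others, and that all of them are in fact independent. How large will the reported correlations be? Yule (\cite{Yule}) discovered by experiment that for two series the correlation is often large, and he named it ``nonsense'' correlation. The authors of \cite{GN} found by simulation that further regressors make matters worse. The author of \cite{Phillips} proved that the suitably normalized regression statistics converge to functionals of Wiener processes.

The laws of these functionals took much longer to find. For the empirical correlation $\theta$ of two independent Wiener processes, the authors of \cite{ESW} obtained $\E[\theta^2]$ as a double integral and the higher moments implicitly. The authors of \cite{ERZ} used rotation invariance to compute the moments up to order 16, and the authors of \cite{EHV} computed moments for Gaussian walks of finite length. The closest work to ours is that of Pillai (\cite{Pillai}), who found the density of $\theta$, its behavior at $\pm1$, and its law for correlated processes. By conditioning on a third process he also obtained the law of the partial correlation for three processes, and showed that its tails are asymptotically $\pi/3-2/\pi$ times those of $\theta$. To our knowledge, neither exact laws nor tails were known for the partial correlation given two or more processes, or for the multiple correlation.

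We now define these coefficients. Fix $k\ge1$ and $m\ge0$, and put $d=1+k+m$. Let $W_1,\dots,W_d$ be independent Wiener processes, and regard the centered paths $X_i=W_i-\int_0^1W_i(t)\,dt$ as elements of $L^2[0,1]$, with norm $|\cdot|$. Call $y=X_1$ the response, $Z=(z_1,\dots,z_k)=(X_2,\dots,X_{k+1})$ the regressors, and the family $U$ of the last $m$ paths the controls. Define $R_{k,m}\ge0$ and, when $k=1$, the partial correlation $\theta_m$ by
\begin{equation}\label{def}
R_{k,m}^2=1-\frac{\dist(y,\spn(Z,U))^2}{\dist(y,\spn U)^2},\qquad
\theta_m=\frac{\langle\tilde y,\tilde z_1\rangle}{|\tilde y|\,|\tilde z_1|},
\end{equation}
where a tilde denotes the residual after projection on $\spn U$. Thus $\theta_0=\theta$ and $R_{1,m}=|\theta_m|$. In a regression with intercept on independent random walks of length $n$, the limit in law of $t/\sqrt n$ is $\theta_m/\sqrt{1-\theta_m^2}$ and that of $R^2$ is $R_{k,0}^2$. For the $F$-statistic of $k$ coefficients out of $k+m$, the limit of $kF/n$ is $R_{k,m}^2/(1-R_{k,m}^2)$.

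\begin{remark}
The direct approaches become harder as $d$ grows. Conditioning on the controls gives a two-path problem with random eigenvalues, which must then be averaged over $m$ whole paths. Fourier inversion of the Gram matrix takes $d(d+1)/2$ integrations. We instead remove the additional paths by a change of measure. They then enter only through a determinant, which can be averaged exactly.
\end{remark}

In \S\ref{sec2} we carry out this change of measure and compute the transform $F_m$ that it produces. In \S\ref{sec3} we obtain from $F_m$ the density of $\theta_m$ for every $m$ (Theorem \ref{density}), with its extension to correlated processes and its second moment, and the distribution function of $R_{k,0}$ for every $k\ge 2$ (Theorem \ref{multiple}). We then find the tail of $R_{k,m}$ for every $k$ and $m$ (Theorem \ref{tails}). In particular, the density $f_m$ of $\theta_m$ satisfies, as $|r|\uparrow1$,
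\begin{equation}\label{cm}
f_m(r)\sim\frac{4\sqrt\pi\,c_m}{(1-r^2)^2}\,e^{-\pi/\sqrt{1-r^2}},\qquad
c_m=m!\,(2\pi)^m\sum_{j=0}^m\frac{(-\pi^{-2})^{m-j}}{(2j+1)!}.
\end{equation}
The values $c_0=1$ and $c_1=\pi/3-2/\pi$ agree with \cite{Pillai}. The next is $c_2=\pi^2/15-4/3+8/\pi^2$. So any number of controls changes the tail only by a constant factor, whereas each additional regressor multiplies its order by $(1-r^2)^{-1/2}$.

\section{Preliminary results for the distributions of $\theta_m$ and $R_{k,m}$}\label{sec2}

In \S\ref{sec21} we express the law of $\theta_m$ through two paths and a weight. In \S\ref{sec22} we calculate the Laplace transform of the weighted law.

\subsection{Rewriting $\theta_m$}\label{sec21}

In the basis $\sqrt2\cos(\pi jt)$, $j\ge1$, the coordinates $X_{ij}$ of $X_i$ are independent $N(0,\lambda_j)$ variables with $\lambda_j=1/(\pi j)^2$. We call this the \emph{Wiener case}. Until \S\ref{sec33}, $\lambda_1\ge\lambda_2\ge\dots\ge0$ may be any summable sequence with at least $d+1$ positive terms. This covers centered Gaussian walks of length $n\ge d+2$, for which the positive terms are $\lambda_j=1/(4\sin^2(\pi j/2n))$, $1\le j<n$.

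We write $\Delta(\cdot)$ for the volume of the parallelepiped spanned by a family of vectors, with the value 1 for the empty family, and $\Delta(Z\mid U)=\Delta(Z,U)/\Delta(U)$. If $V$ is a fixed subspace of dimension at most $n$, eigenvalue interlacing shows that
\begin{equation}\label{interlace}
\dist(X_1,V)^2\quad\text{is stochastically at least}\quad\sum_{j>n}\lambda_j\xi_j^2,
\end{equation}
where the $\xi_j$ are independent standard normals. A volume is a product of successive distances. Hence, if infinitely many $\lambda_j$ are positive, every negative moment of $\Delta(Z\mid v_1,\dots,v_n)$ is bounded uniformly over fixed linearly independent $v_1,\dots,v_n$.

The Gram matrix $Y=(\langle X_i,X_j\rangle)_{i,j\le d}$ is almost surely positive definite, and its law is invariant under orthogonal conjugation. Let $Y_\ell$ be its leading $\ell\times\ell$ block. The Schur complement $\tilde Y_\ell=((Y^{-1})_\ell)^{-1}$ is the Gram matrix of the residuals of the first $\ell$ paths on the others. The following identity is a consequence of Chikuse's formula for the matrix angular central Gaussian density.

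\begin{proposition}\label{dual}
For $1\le\ell\le d$ and measurable $G\ge0$,
\[
\E\big[G(\tilde Y_\ell,\det Y)\big]=\E\big[G(Y_\ell,\det Y)\,(\det Y)^{\ell/2}(\det Y_\ell)^{-d/2}\big].
\]
\end{proposition}

\begin{proof}
Fix $Y$, and let $N$ be a $d\times\ell$ matrix of independent standard normals. Its polar factor $O=N(N^TN)^{-1/2}$ is uniform on the set of $d\times\ell$ matrices with orthonormal columns. By \cite{Chikuse}, the polar factor $P$ of $Y^{-1/2}N$ has density $(\det Y)^{\ell/2}\det(P^TYP)^{-d/2}$ with respect to this uniform law.

The matrix $P'=Y^{-1/2}O(O^TY^{-1}O)^{-1/2}$ has orthonormal columns with the same span as those of $P$, and $P'^TYP'=(O^TY^{-1}O)^{-1}$. So $P^TYP$ and $(O^TY^{-1}O)^{-1}$ have the same eigenvalues. Both have laws invariant under orthogonal conjugation, so they have the same law. Therefore
\[
\E_O\big[G((O^TY^{-1}O)^{-1},\det Y)\big]=\E_O\big[G(O^TYO,\det Y)(\det Y)^{\ell/2}\det(O^TYO)^{-d/2}\big].
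\]
Now average over $Y$. By the invariance of its law, $O$ may be replaced on each side by the first $\ell$ columns of the identity.
\end{proof}

For $\ell=2$ the weight contains $\det Y$ to the first power, which is what allows us to average out the controls. Let $e_m$ be the $m$th elementary symmetric function of the $\lambda_j$. Let $e_m^{(i)}$ and $e_m^{(i,j)}$ be the same function with the indicated terms omitted. Put
\[
Q_m=\sum_{i<j}e_m^{(i,j)}\,(X_{1i}X_{2j}-X_{1j}X_{2i})^2 .
\]

\begin{proposition}\label{tilt}
Let $d=m+2$. Then $\E[\det Y\mid X_1,X_2]=m!\,Q_m$, and for measurable $G\ge0$,
\begin{equation}\label{tilteq}
\E\big[G(\tilde Y_2)\big]=m!\;\E\big[G(Y_2)\,Q_m\,(\det Y_2)^{-(m+2)/2}\big].
\end{equation}
\end{proposition}

\begin{proof}
By the Cauchy--Binet formula, $\det Y$ is the sum of the squared $d\times d$ minors of the matrix with columns $X_1,\dots,X_d$. Expand each minor along its first two columns. The minor of the last $m$ columns on a set $I$ of rows has second moment $m!\prod_{i\in I}\lambda_i$. Minors on different sets of rows are orthogonal, as one sees by changing the sign of a row that belongs to only one set. This proves the first claim. Equation (\ref{tilteq}) then follows from Proposition \ref{dual}.
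\end{proof}

\subsection{The transform $F_m$ and its calculation}\label{sec22}

Let $S$ be a complex symmetric $3\times3$ matrix with positive semidefinite real part. Its eigenvalues $s_1,s_2,s_3$ have nonnegative real parts. For three independent paths with Gram matrix $Y_3$, define
\[
F_m(S)=\E\big[Q_m\,e^{-\frac12\tr(SY_3)}\big],\qquad F_m(s_1,s_2)=F_m(\diag(s_1,s_2,0)).
\]
For $\re s\ge0$ and $p\ge 0$ let
\[
\psi(s)=\prod_j(1+\lambda_js)^{-1/2},\qquad T_p(s)=\sum_j\frac{\lambda_j^{p+1}}{1+\lambda_js},
\]
with the principal root in each factor, and let $T_p(S)$ be the corresponding function of the matrix $S$. In the Wiener case Euler's product for $\sinh$ gives
\[
e_n=\frac1{(2n+1)!},\qquad \psi(s)=\Big(\frac{\sqrt s}{\sinh\sqrt s}\Big)^{1/2},\qquad
T_0(s)=\frac{\sqrt s\coth\sqrt s-1}{2s},
\]
where $\psi$ is the continuous branch with $\psi(0)=1$. Also $sT_p(s)=\zeta(2p)\pi^{-2p}-T_{p-1}(s)$ for $p\ge1$. The next theorem therefore makes $F_m$ an elementary function.

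\begin{theorem}\label{transform}
Let $D_n(S)$ be the second divided difference of $s\mapsto(S_{33}-s)T_n(s)$ at $s_1,s_2,s_3$. Then
\begin{multline}\label{F3}
F_m(S)=\psi(s_1)\psi(s_2)\psi(s_3)\sum_{p+q\le m}(-1)^{p+q}e_{m-p-q}\\
\times\Big[T_p(S)_{11}T_q(S)_{22}-T_p(S)_{12}T_q(S)_{12}-D_{p+q}(S)\Big],
\end{multline}
where $p,q\ge0$. In particular,
\begin{equation}\label{F2}
F_m(s_1,s_2)=\psi(s_1)\psi(s_2)\sum_{p+q\le m}(-1)^{p+q}e_{m-p-q}\Big[T_p(s_1)T_q(s_2)+\frac{T_{p+q}(s_1)-T_{p+q}(s_2)}{s_1-s_2}\Big].
\end{equation}
Divided differences at coincident points are defined by continuity.
\end{theorem}

\begin{proof}
The vectors $\zeta_j=(X_{1j},X_{2j},X_{3j})^T$ are independent, and $\tr(SY_3)=\sum_j\zeta_j^TS\zeta_j$. With $M_j=\lambda_j(I+\lambda_jS)^{-1}$, Gaussian integration gives
\[
\E\big[e^{-\zeta_j^TS\zeta_j/2}\big]=\prod_{a=1}^3(1+\lambda_js_a)^{-1/2},\qquad
\E\big[\zeta_j\zeta_j^Te^{-\zeta_j^TS\zeta_j/2}\big]=M_j\prod_{a=1}^3(1+\lambda_js_a)^{-1/2}.
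\]
Since $Q_m$ is an integrable sum of nonnegative terms, we may integrate it term by term:
\begin{equation}\label{raw}
F_m(S)=\psi(s_1)\psi(s_2)\psi(s_3)\sum_{i\ne j}e_m^{(i,j)}\big[(M_i)_{11}(M_j)_{22}-(M_i)_{12}(M_j)_{12}\big].
\end{equation}
Dividing $\sum_ne_nt^n$ by $(1+\lambda_it)(1+\lambda_jt)$ shows that
\[
e_m^{(i,j)}=\sum_{p+q\le m}(-1)^{p+q}e_{m-p-q}\lambda_i^p\lambda_j^q .
\]
Insert this in (\ref{raw}). Summation over all pairs $(i,j)$ produces the two products in (\ref{F3}), and the terms $i=j$ must be subtracted. By Jacobi's formula for the minors of an inverse, these terms add up to
\[
\sum_j\frac{\lambda_j^{p+q+2}(1+\lambda_jS_{33})}{\det(I+\lambda_jS)} .
\]
This is $D_{p+q}(S)$, because $(S_{33}-s)\lambda/(1+\lambda s)=(1+\lambda S_{33})/(1+\lambda s)-1$ and the second divided difference of $1/(1+\lambda s)$ is $\lambda^2/\det(I+\lambda S)$. For $S=\diag(s_1,s_2,0)$ the same sum is minus the difference quotient in (\ref{F2}).
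\end{proof}

\section{Obtaining the distributions}\label{sec3}

We treat $\theta_m$ in \S\ref{sec31}, $R_{k,0}$ in \S\ref{sec32}, and the tails in \S\ref{sec33}. The letter $C$ without subscripts denotes constants whose value is immaterial.

\subsection{The Density of $\theta_m$}\label{sec31}

In this subsection $d=m+2$. For $L\in\R$ and $w\ge1$ define
\begin{align}
g_m(\cosh L)&=\frac1{2\pi}\int_0^\infty u^m\,du\int_{-\infty}^\infty F_m\big(e^{-L}(u+iv),\,e^{L}(u-iv)\big)\,dv,\label{g}\\
K_m(w)&=\frac{2(m+1)}{\pi w^m}\int_0^{\pi/2}\sin^2\alpha\,\big(1+(w^2-1)\sin^2\alpha\big)^{(m-1)/2}\,d\alpha .\label{K}
\end{align}
For $\re s_1,\re s_2\ge0$, Equation (\ref{raw}) gives $|F_m(s_1,s_2)|\le C|\psi(s_1)\psi(s_2)|$. Since $\lambda_{m+3}>0$, we have $|\psi(s)|\le C(1+|s|)^{-(m+3)/2}$. So the integral (\ref{g}) converges absolutely, and it is even in $L$ by the symmetry of $F_m$. The kernel satisfies $0<K_m\le(m+1)/2$. It is rational for odd $m$; for example, $K_1(w)=1/w$ and $K_3(w)=(3w^2+1)/(2w^3)$.

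\begin{theorem}\label{density}
For every $m\ge0$, the partial correlation $\theta_m$ has the density
\[
f_m(r)=x^3\Big(g_m(x)+\int_1^\infty g_m(xw)K_m(w)\,dw\Big),\qquad x=\frac1{\sqrt{1-r^2}},\quad |r|<1.
\]
\end{theorem}

We begin by separating the shape of $\tilde Y_2$ from its orientation, as is done for $Y_2$ in \cite{Pillai}. Write
\begin{equation}\label{polar}
\frac{\tilde Y_2}{\sqrt{\det\tilde Y_2}}=\begin{pmatrix}\chi+\sigma\cos\phi&\sigma\sin\phi\\ \sigma\sin\phi&\chi-\sigma\cos\phi\end{pmatrix},\qquad\sigma=\sqrt{\chi^2-1}.
\end{equation}
Since $\langle X_1,X_2\rangle\neq0$ almost surely, (\ref{tilteq}) shows that $\chi>1$ almost surely. Rotating $(X_1,X_2)$ shows that $\phi$ is uniform and independent of $\chi$. Moreover $\theta_m/\sqrt{1-\theta_m^2}=\sigma\sin\phi$. The proof of the theorem has two parts. Proposition \ref{gprop} expresses $g_m$ through the law of $\chi$, and Proposition \ref{kernel} converts that expression into the density.

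Let $h$ be the density of $|X_1|^2$. Then $\int e^{-st/2}h(t)\,dt=\psi(s)$, and $h$ is bounded and continuous on $\R$ by the bound on $\psi$. Define
\begin{equation}\label{H}
h_i(t)=\frac12\int_0^th(s)\,e^{-(t-s)/(2\lambda_i)}ds,\qquad H(t_1,t_2)=\sum_{i\ne j}e_m^{(i,j)}h_i(t_1)h_j(t_2),
\end{equation}
with $h_i(t)=0$ if $t\le0$ or $\lambda_i=0$. As $h_i\le\lambda_i\sup h$, the function $H$ is bounded and continuous.

\begin{proposition}\label{gprop}
For every $L\in\R$,
\begin{equation}\label{gH}
g_m(\cosh L)=2\,m!\int_0^\infty H(\rho e^L,\rho e^{-L})\,\rho^{-m-1}d\rho,
\end{equation}
and for almost every $x>1$,
\begin{equation}\label{gchi}
g_m(x)=\E\Big[\frac{(x/\chi)^{m+1}}{\pi\sqrt{\chi^2-x^2}};\ \chi>x\Big].
\end{equation}
\end{proposition}

\begin{proof}
We have $\int e^{-st/2}h_i(t)\,dt=\lambda_i\psi(s)/(1+\lambda_is)$. By (\ref{raw}), the corresponding transform of $H$ is $F_m(s_1,s_2)$. So $H$ is the density of $(|X_1|^2,|X_2|^2)$ under the measure $Q_m\,d\Prob$. For $u>0$, a linear change of variables gives
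\[
F_m\big(e^{-L}(u+iv),e^L(u-iv)\big)=2\int_{\R}e^{-ivw}dw\int_{|w|}^\infty H\big(e^L(\rho+w),e^{-L}(\rho-w)\big)e^{-u\rho}d\rho .
\]
The inner integral is continuous and integrable in $w$, and the left side is integrable in $v$. Apply Fourier inversion at $w=0$, multiply by $u^m$, and integrate over $u$. This gives (\ref{gH}).

Let $e^{2\tilde L}$ be the ratio of the first diagonal entry of $\tilde Y_2$ to the second, and let $G\ge0$. Since $\det Y_2=|X_1|^2|X_2|^2(1-\theta_0^2)$, Equation (\ref{tilteq}) yields
\[
\E\big[G(\tilde L)(1-\theta_m^2)^{(m+2)/2}\big]=m!\iint G\Big(\frac12\log\frac{t_1}{t_2}\Big)\frac{H(t_1,t_2)\,dt_1dt_2}{(t_1t_2)^{(m+2)/2}}=\int_{\R}G(L)\,g_m(\cosh L)\,dL .
\]
In the last step we put $t_1=\rho e^L$ and $t_2=\rho e^{-L}$ and used (\ref{gH}).

We can also compute the left side from (\ref{polar}), which gives $\tanh\tilde L=(\sigma/\chi)\cos\phi$ and $\sqrt{1-\theta_m^2}=(\cosh\tilde L)/\chi$. Given $\chi$, the density of $\tilde L$ at $L$ is therefore $\chi/(\pi x\sqrt{\chi^2-x^2})$ for $x=\cosh L<\chi$, and zero otherwise. Multiplying by $(x/\chi)^{m+2}$ and averaging over $\chi$ proves (\ref{gchi}).
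\end{proof}

The second part is a case of the classical solution of Schl\"omilch's integral equation.

\begin{proposition}\label{kernel}
For real numbers $0<x<\chi$,
\[
\frac1{\sqrt{\chi^2-x^2}}=\frac{(x/\chi)^{m+1}}{\sqrt{\chi^2-x^2}}+\int_1^{\chi/x}\frac{(xw/\chi)^{m+1}}{\sqrt{\chi^2-x^2w^2}}K_m(w)\,dw .
\]
\end{proposition}

\begin{proof}
By homogeneity we may take $x=1$. Let $\sigma=\sqrt{\chi^2-1}$ and $A(v)=(1+v^2)^{(m+1)/2}$. The substitution $w^2=1+\sigma^2\sin^2\gamma$ gives
\[
\int_1^\chi\frac{w^{m+1}K_m(w)}{\sqrt{\chi^2-w^2}}\,dw=\frac2\pi\int_0^{\pi/2}\!\!\int_0^{\pi/2}A'(\sigma\sin\alpha\sin\gamma)\sin\alpha\,d\alpha\,d\gamma .
\]
The right side is an average over an octant of the unit sphere, on which the coordinate $\sin\alpha\sin\gamma$ is uniform on $[0,1]$. It therefore equals $\int_0^1A'(\sigma u)\,du=(\chi^{m+1}-1)/\sigma$. Divide by $\chi^{m+1}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{density}.} Let $\tau=r/\sqrt{1-r^2}$, so that $1+\tau^2=x^2$ and $d\tau/dr=x^3$. The density of $\sigma\sin\phi$ at $\tau$ is $\pi^{-1}\E[(\chi^2-x^2)^{-1/2};\chi>x]$. Insert Proposition \ref{kernel}, and apply Tonelli's theorem and (\ref{gchi}). \qed

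\medskip
The function $g_m$ also determines the law for dependent processes. The representation in the next proposition is given for $m=0$ in \cite[Theorem 9]{Pillai}.

\begin{proposition}\label{correlated}
The law of $\chi$ is determined by
\[
\E\big[\chi^{-m-1};\chi>x\big]=2\int_x^\infty\frac{g_m(v)\,dv}{v^m\sqrt{v^2-x^2}},\qquad x\ge1 .
\]
Suppose that the $m+2$ processes are replaced by linear combinations of them with a nonsingular covariance matrix, in which the partial correlation of the first two given the rest is $\varrho$. Then the empirical partial correlation $\theta'$ satisfies
\[
\frac{\theta'}{\sqrt{1-\theta'^2}}\overset{d}{=}\frac{\varrho\chi+\sqrt{\chi^2-1}\,\sin\phi}{\sqrt{1-\varrho^2}},
\]
with $\phi$ uniform and independent of $\chi$.
\end{proposition}

\begin{proof}
The first claim follows from (\ref{gchi}) and $\int_x^\chi v\,[(\chi^2-v^2)(v^2-x^2)]^{-1/2}dv=\pi/2$. For the second, factor the covariance matrix in block triangular form and rescale the first two paths. The residual Gram matrix then has the law of $B\tilde Y_2B$, where $B$ is the positive square root of $\left(\begin{smallmatrix}1&\varrho\\ \varrho&1\end{smallmatrix}\right)$. Its off-diagonal entry is $(\tilde Y_2)_{12}+\frac\varrho2\tr\tilde Y_2$, and its determinant is $(1-\varrho^2)\det\tilde Y_2$. Now use (\ref{polar}).
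\end{proof}

The second moment needs only real arguments of $F_m$. For $m=0$ we have $1-\theta^2=Q_0/(|X_1|^2|X_2|^2)$, so $\E[\theta^2]=1-\frac14\int_0^\infty\!\int_0^\infty F_0(s_1,s_2)\,ds_1ds_2$. Since $\psi T_0=-2\psi'$, the product term of (\ref{F2}) cancels the 1. What remains, with $s_i=u_i^2$, is the double integral of \cite{ESW}. For $m\ge1$ the formula is as follows; its innermost integral is elementary.

\begin{proposition}
For $m\ge1$,
\[
\E[\theta_m^2]=1-\frac m4\int_0^\infty ds_1\int_0^{s_1}(s_1-s_2)F_m(s_1,s_2)\,ds_2\int_0^{s_2}\big((s_1-t)(s_2-t)\big)^{m/2-1}dt .
\]
\end{proposition}

\begin{proof}
The average of $1-\theta_m^2=(1+\sigma^2\sin^2\phi)^{-1}$ over $\phi$ is $1/\chi$. So (\ref{tilteq}) gives
\[
1-\E[\theta_m^2]=m!\;\E\Big[Q_m(\det Y_2)^{-(m+1)/2}\int_0^\infty e^{-t\tr Y_2/2}dt\Big].
\]
The normalization of the Wishart density with $m+1$ degrees of freedom reads
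\[
(\det Y_2)^{-(m+1)/2}=\frac1{4\Gamma(m)}\iint_{a>b>0}(ab)^{m/2-1}(a-b)\,\E_O\big[e^{-\frac12\tr(O\diag(a,b)O^TY_2)}\big]\,da\,db,
\]
where $O$ is a uniform rotation. The weight $Q_m$ is unchanged when $(X_1,X_2)$ is rotated, so the expectation over the paths is $F_m(a+t,b+t)$ for every $O$. Put $s_1=a+t$ and $s_2=b+t$.
\end{proof}

\subsection{The Distribution of $R_{k,0}$}\label{sec32}

Here there are no controls. The case $k=1$ is covered by Theorem \ref{density}.

\begin{theorem}\label{multiple}
For every $k\ge2$ and $0<r<1$,
\[
\Prob(R_{k,0}\le r)=\frac12-\frac1\pi\int_0^\infty\im\Phi(\omega)\,\frac{d\omega}\omega,
\]
where, with the principal value of $(i\omega)^{k/2}$,
\[
\Phi(\omega)=\frac{(i\omega)^{k/2}}\pi\int_0^\infty\!\beta^{k-1}d\beta\int_{-\infty}^\infty\! dv_1\int_0^\infty\! v_2^{k-2}\,
F_{k-2}\begin{pmatrix}v_1^2+i\omega\beta^2&v_1v_2&-i\omega\beta\\ v_1v_2&v_2^2&0\\ -i\omega\beta&0&i\omega r^2\end{pmatrix}dv_2 .
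\]
The triple integral converges absolutely for each $\omega>0$, and so does the integral over $\omega$.
\end{theorem}

\begin{proof}
Write $R=R_{k,0}$. We first show that $\Phi$ is the characteristic function of $|y|^2(R^2-r^2)/2$. Let $a=\eta+i\omega$ with $\eta>0$, and let $c=-i\omega(1-r^2)$. Two Gaussian integrals over $\R^k$ give
\[
e^{-a|y|^2(1-R^2)/2}=\frac{a^{k/2}}{(2\pi)^k}\,\Delta(Z)^2\iint e^{-(|Zv|^2+a|y-Zb|^2)/2}\,dv\,db .
\]
Multiply by $e^{-c|y|^2/2}$ and take expectations. Fubini's theorem applies, by the same identity with $\eta$ in place of $a$.

By rotating $Z$ we may take $b=(\beta,0,\dots,0)$ and $v=(v_1,v_2,0,\dots,0)$ with $\beta,v_2\ge0$. This introduces the factor $\beta^{k-1}v_2^{k-2}$ and the product of the areas of the unit spheres in $\R^k$ and $\R^{k-1}$, which is $(2\pi)^k/(\pi(k-2)!)$. By Proposition \ref{tilt}, averaging over $z_3,\dots,z_k$ replaces $\Delta(Z)^2$ by $(k-2)!\,Q_{k-2}$, formed from $z_1$ and $z_2$. Hence
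\begin{equation}\label{eta}
\E\big[e^{-(a(1-R^2)+c)|y|^2/2}\big]=\frac{a^{k/2}}\pi\iiint\beta^{k-1}v_2^{k-2}F_{k-2}(S_\eta)\,d\beta\,dv_1\,dv_2,
\end{equation}
where $S_\eta$ is the matrix of the form $(v_1z_1+v_2z_2)^2+a(y-\beta z_1)^2+cy^2$ in $(z_1,z_2,y)$. The matrix in the theorem is $S_0$.

To let $\eta\downarrow0$ we need a majorant. If $\xi\sim N(0,\lambda)$ with $0<\lambda\le\lambda_1$, and $t$ is real, then
\[
\E\big[e^{-(a(\xi-t)^2+c\xi^2)/2}\big]=\frac{e^{-\gamma t^2/2}}{\sqrt{1+(a+c)\lambda}},\qquad\frac1\gamma=\frac1a+\frac\lambda{1+c\lambda}.
\]
Here $\re(1/\gamma)\ge\lambda/(1+\omega^2\lambda_1^2)$ and $|1/\gamma|\le1/\omega+\lambda_1$. So $\re\gamma\ge\delta\lambda$, with $\delta>0$ independent of $\eta$ and $\lambda$. Integrating over $y$ first, and writing $\Lambda=\diag(\lambda_j)$, we obtain
\[
(k-2)!\,|F_{k-2}(S_\eta)|\le\E\big[\Delta(Z)^2e^{-(|Zv|^2+\delta|\Lambda^{1/2}Zb|^2)/2}\big].
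\]
The integral of the right side over $(v,b)\in\R^{2k}$ is a constant times $\E[\Delta(Z)/\Delta(\Lambda^{1/2}Z)]$. This ratio is bounded if finitely many $\lambda_j$ are positive. Otherwise it is integrable, by (\ref{interlace}) and the Cauchy--Schwarz inequality. Dominated convergence in (\ref{eta}) now identifies $\Phi$.

Given $Z$, the variable $|y|^2(r^2-R^2)$ is a quadratic form in standard normals whose operator differs from $r^2\Lambda$ by an operator of rank $k$. It has an eigenvalue at least $r^2\lambda_{k+1}$. So it has no atoms, and $|\Phi(\omega)|\le(1+\omega^2r^4\lambda_{k+1}^2)^{-1/4}$. Its mean is finite, so $\im\Phi(\omega)=O(\omega)$ at zero. The inversion formula of \cite{GP} completes the proof.
\end{proof}

\subsection{The Tails}\label{sec33}

We now restrict to the Wiener case. Take a sequence of independent paths and delete the first coordinate of each. Let $V_j$ be the volume spanned by the first $j$ of the resulting vectors, with $V_0=1$.

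\begin{theorem}\label{tails}
Let $r\uparrow1$ and $x=(1-r^2)^{-1/2}$.
\begin{enumerate}
\item[(a)] For every $k\ge1$ and $m\ge0$,
\[
\Prob(R_{k,m}>r)\sim C_{k,m}\,x^ke^{-\pi x},\qquad C_{k,m}=\frac{8\pi^{k-1}(2\pi)^m}{\Gamma(k/2)}\,\E[V_mV_{m+k-1}].
\]
\item[(b)] For every $m\ge0$, we have $f_m(\pm r)\sim4\sqrt\pi\,c_m\,x^4e^{-\pi x}$, with $c_m$ as in (\ref{cm}).
\end{enumerate}
\end{theorem}

\begin{remark}
Dividing $\sinh\sqrt t/\sqrt t$ by $1+t/\pi^2$ shows that $c_m=m!\,(2\pi)^me_m^{(1)}$, and the Cauchy--Binet formula gives $\E[V_m^2]=m!\,e_m^{(1)}$. Thus $C_{1,m}=8c_m/\sqrt\pi$, and the two parts, which we prove separately, agree. The factor $\E[V_{k-1}]$ in $C_{k,0}$ is a multiple of an intrinsic volume of the ellipsoid with semiaxes $1/(\pi j)$, $j\ge2$; see \cite{GSZ} for formulas for such volumes.
\end{remark}

For part (a) we first describe two independent paths, one of which is much longer than the other. We then find the asymptotics of an integrated form of the tail, and finally remove the integration.

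\begin{proposition}\label{rare}
Let $A,B$ be independent paths, and let $E_\nu=\{|A|>\nu|B|\}$. As $\nu\to\infty$, we have $\Prob(E_\nu)\sim4\pi^{-1/2}e^{-\pi\nu/2}$. Conditionally on $E_\nu$,
\[
\frac{2\pi|A|^2}\nu\to1,\qquad2\pi\nu|B|^2\to1,\qquad\frac{|A_1|}{|A|}\to1,\qquad\frac{B_j}{|B|}\to0\quad\text{for each }j
\]
in probability, and every moment of $\nu/|A|^2$ and of $1/\Delta(A,B)$ stays bounded.
\end{proposition}

\begin{proof}
Let $A'$ be $A$ with its first coordinate set to zero. Define $\eta$ by
\begin{equation}\label{Theta}
\Theta:=\pi^2A_1^2=2\eta+\pi^2\nu^2|B|^2-\pi^2|A'|^2,
\end{equation}
so that $E_\nu=\{\eta>0\}$. The density of $\Theta$ is $(2\pi\Theta)^{-1/2}e^{-\Theta/2}$. Change variables from $\Theta$ to $\eta$, and absorb the exponential factors into the laws of $B$ and $A'$. Since $\prod_{j\ge2}(1-j^{-2})^{-1/2}=\sqrt2$, we obtain for $G=G(A,B)\ge0$
\begin{equation}\label{star}
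\E[G;E_\nu]=\frac2{\sqrt\pi}\,\psi(\pi^2\nu^2)\,\E^*\big[G\,\Theta^{-1/2};\Theta>0\big].
\end{equation}
Under $\Prob^*$ the variable $\eta$ is standard exponential, $B_j$ is centered normal with variance $1/(\pi^2(j^2+\nu^2))$, $A_j$ for $j\ge2$ is centered normal with variance $1/(\pi^2(j^2-1))$, and $A_1$ has a random sign. These are all independent, and $\Theta$ is given by (\ref{Theta}).

Under $\Prob^*$, the variable $|B|^2$ has mean $T_0(\pi^2\nu^2)\sim1/(2\pi\nu)$ and variance $O(\nu^{-3})$. Each $B_j$ is of order $1/\nu$, and the law of $(\eta,A')$ does not depend on $\nu$. So the four limits hold under $\Prob^*$, and $\Theta/\nu\to\pi/2$ in probability.

Let $V$ be the span of $A'$ and the first basis vector, and put $N=\nu\dist(B,V)^2$. By (\ref{interlace}) applied to $B$, for $\nu\ge1$ the variable $N$ is stochastically at least $(10\pi^2\nu)^{-1}\sum_{j\le\nu}\xi_j^2$. Hence each negative moment of $N$ stays bounded as $\nu\to\infty$. Also $\nu|B|^2\ge N$. On $\{\Theta>0\}$ we have $A\in V$ and $|A|\ge\nu|B|$, so $|A|^2/\nu\ge N$ and $\Delta(A,B)\ge N$.

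For all real $t$ we have $\E^*[(2\eta+t)^{-3/4};2\eta+t>0]\le C(1+|t|)^{-3/4}$. Together with the inequality $a\le(1+|a-b|)(1+b)$ for $a,b\ge0$, this gives
\[
\E^*\big[(\nu/\Theta)^{3/4};\Theta>0\big]\le C\,\E^*\big[(1+\pi^2|A'|^2)^{3/4}\big]\,\E^*\big[(\nu|B|^2)^{-3/4}\big]=O(1).
\]
Thus $(\pi\nu/2\Theta)^{1/2}\mathbf 1_{\{\Theta>0\}}$ is bounded in $L^{3/2}(\Prob^*)$ and tends to 1 in $L^1(\Prob^*)$. As $\psi(\pi^2\nu^2)\sim\sqrt{2\pi\nu}\,e^{-\pi\nu/2}$, Equation (\ref{star}) gives the asymptotics of $\Prob(E_\nu)$. It also transfers the four limits to the conditional law and, by H\"older's inequality, the moment bounds.
\end{proof}

\begin{proposition}\label{integrated}
Let $J(x)=\E\big[(x^{-2}-1+R_{k,m}^2)_+^{k/2}\big]$. As $x\to\infty$,
\[
J(x)\sim\kappa\,x^{-k/2}e^{-\pi x},\qquad\kappa=\frac{4k}\pi(2\pi)^{m+k/2}\,\E[V_mV_{m+k-1}].
\]
\end{proposition}

\begin{proof}
The coefficient $R_{k,m}$ is the same function of $\tilde Y_{k+1}$ as $R_{k,0}$ is of $Y_{k+1}$. By Proposition \ref{dual} we may replace it by $R_{k,0}$ if we insert the weight $W=\Delta(U\mid y,Z)^{k+1}\Delta(y,Z)^{-m}$. The set $\{b\in\R^k:|y-Zb|<|y|/x\}$ is an ellipsoid, possibly empty. Its volume is that of the unit ball times $|y|^k(x^{-2}-1+R_{k,0}^2)_+^{k/2}/\Delta(Z)$. Both $W$ and $\Delta(Z)$ are invariant under rotations of $Z$, so polar coordinates for $b$ give
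\begin{equation}\label{Jint}
J(x)=k\int_0^\infty\beta^{k-1}\,\E\big[W\Delta(Z)|y|^{-k};\ |y-\beta z_1|<|y|/x\big]\,d\beta .
\end{equation}

Let $x\ge2$ and put $\beta=\sqrt{1-x^{-2}}\,e^w$. The binary form $(y-\beta z_1)^2-y^2/x^2$ has determinant $-\beta^2/x^2$ and trace $1-x^{-2}+\beta^2$. Its eigenvalues are therefore $\beta\nu/x$ and $-\beta/(\nu x)$, where
\[
\nu-\nu^{-1}=2\sqrt{x^2-1}\,\cosh w,\qquad\nu\ge x .
\]
A deterministic rotation of $(y,z_1)$ thus gives independent paths $A,B$ for which the event in (\ref{Jint}) is $E_\nu$. On this event $\beta|z_1|=|y|(1+O(1/x))$ and $|y|^2+|z_1|^2=|A|^2(1+O(x^{-2}))$, uniformly in $w$. Writing $Z'=(z_2,\dots,z_k)$, we find
\begin{equation}\label{Jw}
J(x)\sim k\int_{-\infty}^\infty\Big(\frac{2\pi(1+\beta^2)}\nu\Big)^{(k-1)/2}\Prob(E_\nu)\,\E[G\mid E_\nu]\,dw,
\end{equation}
where
\[
G=\Big(\frac\nu{2\pi|A|^2}\Big)^{(k-1)/2}\,\frac{\Delta(U\mid A,B,Z')^{k+1}\,\Delta(Z'\mid z_1)}{\Delta(A,B)^m\,\Delta(Z'\mid A,B)^m}.
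\]

The paths in $Z'$ and $U$ are independent of $(A,B)$. The volumes in the numerator are at most products of norms of these paths. Proposition \ref{rare} and (\ref{interlace}) bound all moments of the other factors. So $\E[G^2\mid E_\nu]$ is bounded for large $x$, uniformly in $w$.

Now fix $s$ and let $w=s/\sqrt x$, so that $\beta\to1$ and $\nu=2x+s^2+o(1)$. We argue in probability, conditionally on $E_\nu$. By Proposition \ref{rare}, $A/|A|$ tends up to sign to the first basis vector. So does $z_1/|z_1|$, since $|z_1|\sim|A|/\sqrt2$ and $|B|=o(|A|)$. The unit vector $B/|B|$ becomes orthogonal to $A/|A|$ and to each path in $Z'$ and $U$. Hence $\Delta(A,B)\to1/(2\pi)$ and
\[
G\to(2\pi)^m\,V_n^{k+1}\,V_{k-1}^{-k-m},\qquad n=m+k-1,
\]
where the $V_j$ are formed from $Z'$ followed by $U$. For $k\ge2$, Proposition \ref{dual} with $d=n$, $\ell=k-1$ and the sequence $\lambda_2,\lambda_3,\dots$ gives
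\[
\E\big[V_n^{k+1}V_{k-1}^{-k-m}\big]=\E\Big[\frac{V_n^2}{V_{k-1}}\cdot\frac{V_n^{k-1}}{V_{k-1}^{\,n}}\Big]=\E\Big[\frac{V_n^2}{V_n/V_m}\Big]=\E[V_mV_n].
\]
In the middle step we also used the exchangeability of the paths. For $k=1$ the two ends are trivially equal. By uniform integrability, $\E[G\mid E_\nu]\to(2\pi)^m\E[V_mV_n]$.

For large $x$ and all $s$, the integrand of (\ref{Jw}) is at most $Cx^{(1-k)/2}e^{-\pi x}e^{k|s|-s^2}$. Dominated convergence yields
\[
J(x)\sim k\Big(\frac{2\pi}x\Big)^{(k-1)/2}\frac{4e^{-\pi x}}{\sqrt{\pi x}}\,(2\pi)^m\,\E[V_mV_n]\int_{-\infty}^\infty e^{-\pi s^2/2}ds .
\]
The last integral is $\sqrt2$, which gives the claim.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{tails}.} (a) Let $\mu_x$ be the law of $x^3(1-R_{k,m}^2-x^{-2})/2$, divided by $\kappa2^{-k/2}x^ke^{-\pi x}$. For $\alpha>0$ put
\[
I_{\alpha,x}(s)=\frac1{\Gamma(\alpha+1)}\int(s-v)_+^\alpha\,\mu_x(dv).
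\]
This vanishes for $s\le-x/2$. For $s>-x/2$,
\[
\Gamma(k/2+1)\,I_{k/2,x}(s)=\frac{J(x')}{\kappa x^{-k/2}e^{-\pi x}},\qquad x'=x(1+2s/x)^{-1/2}.
\]
We have $x'\ge x-s$, and $x'=x-s+o(1)$ for fixed $s$. Proposition \ref{integrated} shows that $I_{k/2,x}(s)\le Ce^{\pi s}$ for all $s\le0$ and large $x$, and that
\begin{equation}\label{limit}
I_{\alpha,x}(s)\to\frac{\pi^{k/2-\alpha}e^{\pi s}}{\Gamma(k/2+1)}\qquad(s\in\R)
\end{equation}
for $\alpha=k/2$. Since $I_{\alpha+1/2,x}(s)=\int_0^\infty I_{\alpha,x}(s-u)(\pi u)^{-1/2}du$ and $I_{\alpha,x}$ is increasing, dominated convergence gives (\ref{limit}) for the integer $\alpha=\lceil k/2\rceil$.

For $\alpha\ge1$ the function $I_{\alpha,x}$ is convex. When convex functions converge pointwise to a differentiable function, their one-sided derivatives converge too. Differentiating $\lceil k/2\rceil$ times, we obtain $\mu_x((-\infty,0))\to\pi^{k/2}/\Gamma(k/2+1)$. This is (a), because $\kappa(\pi/2)^{k/2}/\Gamma(k/2+1)=C_{k,m}$.

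(b) In the Wiener case $h$ is the Cram\'er--von Mises density. It is known (\cite{AD,Zolotarev}; see also \cite[(19), (20)]{Pillai}) that
\begin{equation}\label{cvm}
h(t)\sim\frac{e^{-1/(8t)}}{\sqrt{8\pi}\,t^2}\quad(t\downarrow0),\qquad h(t)\sim\sqrt{\frac\pi t}\,e^{-\pi^2t/2}\quad(t\to\infty).
\end{equation}
Comparing Laplace transforms shows that $\sum_ih_i(t)=th(t)$. By (\ref{H}) and (\ref{cvm}), $h_1(t)\sim th(t)$ as $t\to\infty$. As $t\downarrow0$, each $h_j(t)$ is at most $\frac12\int_0^th=o(th(t))$. Finally $e_m^{(1,j)}\to e_m^{(1)}$ as $j\to\infty$. It follows that the ratio
\[
\frac{H(t_1,t_2)}{t_1t_2\,h(t_1)h(t_2)},
\]
which never exceeds $e_m$, tends to $e_m^{(1)}$ as $t_1\to\infty$ and $t_2\downarrow0$.

Use (\ref{gH}) with $x=\cosh L$ and $\nu=e^L=2x+O(1/x)$. The function $\pi^2\rho/2+1/(8\rho)$ attains its minimum $\pi/2$ only at $\rho=1/(2\pi)$. By (\ref{cvm}), $h(t)\le C(1+t^{-2})e^{-\pi^2t/2-1/(8t)}$ for all $t>0$, so the values of $\rho$ outside a neighborhood of this point make an exponentially smaller contribution. Laplace's method gives
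\[
g_m(x)\sim\frac{m!\,e_m^{(1)}\nu^{3/2}}{\sqrt2}\int_0^\infty\rho^{-m-3/2}e^{-\nu(\pi^2\rho/2+1/(8\rho))}d\rho\sim2\sqrt\pi\,c_m\,\nu e^{-\pi\nu/2}\sim4\sqrt\pi\,c_m\,xe^{-\pi x}.
\]
Since $K_m$ is bounded, the integral in Theorem \ref{density} is $O(g_m(x)/x)$. This proves (b). \qed

\subsection{Open Problems}

When both $k\ge2$ and $m\ge1$, we have found the tail of $R_{k,m}$, but not a formula for its whole law comparable to Theorems \ref{density} and \ref{multiple}. Nor do we have such a formula for the joint law of all the correlations among $d$ processes. In each case the obstacle is that for $\ell>2$ the weight in Proposition \ref{dual} is no longer linear in $\det Y$. It would also be interesting to determine the number of modes of $f_m$. Numerically, $f_0$ is nearly flat on $(-1/2,1/2)$ (\cite{ERZ}).

\end{document}
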